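\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathbb X}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\Tate}{\mathcal O_K\langle x\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the minimal decomposition theorem]{A short proof of the minimal decomposition theorem for convergent power series over a finite extension of $\mathbb{Q}_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\OK$ be the ring of integers of a finite extension of $\Qp$. S.~Fan and L.~Liao decomposed the dynamics of a convergent power series $\phi$ on $\OK$ into finitely many periodic points, countably many clopen sets filled with adding machines, and attracting basins. We give a short elementary proof of their theorem. The pieces are read off from the displacement $\phi^{\circ N}(x)-x$ of one explicit iterate: its zeros are the periodic points, and elsewhere its absolute value is the radius of the balls that make up the piece containing $x$.
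\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the topological structure of $p$-adic dynamical systems. Background on the subject can be found in the books \cite{AK09,Sil07}.

Fix a prime $p$ and an extension $K$ of $\Qp$ of finite degree $d$. We write $\OK$ for its ring of integers, $\pi$ for a uniformizer, and $v$ for the valuation with $v(\pi)=1$ and $v(0)=\infty$. The ramification index is $e=v(p)$, and the residue field $\K=\OK/\pi\OK$ has $p^f$ elements, where $d=ef$. Every series in
\[
\Tate:=\Big\{\sum_{i\ge 0}a_ix^i:\ a_i\in\OK,\ a_i\to 0\Big\}
\]
maps $\OK$ to itself. The $n$th iterate of such a series $\phi$ is written $\phi^{\circ n}$. A set $E$ is \emph{invariant} if $\phi(E)\subset E$. A nonempty compact invariant set $E$ is \emph{minimal} if every orbit in $E$ is dense in $E$. The \emph{attracting basin} of a compact invariant set $E$ consists of the points $x$ for which the distance from $\phi^{\circ n}(x)$ to $E$ tends to $0$.

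On $\Z_p$, the minimal sets were determined by Coelho and Parry \cite{CP01} for multiplications ($p$ odd), and by A.~H.~Fan, Li, Yao and Zhou \cite{FLYZ07} for affine maps. A.~H.~Fan and Liao \cite{FL11} proved a decomposition theorem for all polynomials of degree at least $2$. S.~Fan and Liao \cite[Theorem 1.1]{FL14} extended it as follows. The notion of type is recalled in Section~\ref{S-cycles}.

\begin{thmA}
Let $\phi\in\Tate$, and assume that no iterate $\phi^{\circ n}$, $n\geq 1$, is the identity. Then
\[
\OK=A\sqcup B\sqcup C,
\]
where the three parts have the following properties.
\begin{enumerate}
\item $A$ is the set of periodic points of $\phi$, and it is finite.
\item $B$ is the union of all clopen sets of type $(m,e)$, $m\geq 1$. It is a disjoint union of at most countably many clopen invariant sets $B_i$. Each $B_i$ is a finite union of balls and is of type $(k\ell p^n,e)$ for some $1\le k\le p^f$, $\ell\mid p^f-1$ and $n\in\mathbb N$.
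\item Every point of $C$ is in the attracting basin of a periodic orbit or of some $B_i$.
\end{enumerate}
If $K\ne\Qp$ and $\phi$ has an infinite minimal set, then $\phi$ has uncountably many minimal sets.
\end{thmA}

In \cite{FL14}, the proviso of an infinite minimal set is stated in the abstract and the introduction, and is left implicit in the theorem. It is needed, because $\{0\}$ is the only minimal set of $x\mapsto\pi x$. Remark~\ref{rem-B} says exactly when it holds.

The proof in \cite{FL14} follows each cycle from $\OK/\pi^n\OK$ to $\OK/\pi^{n+1}\OK$. A dozen lemmas and propositions control the transitions between four behaviors, with further cases around the critical valuation $e/(p-1)$. The decomposition is the output of a recursive procedure, which must then be shown to stop. We avoid this analysis by writing down the sets $B_i$ directly.

A \emph{ball of level $n\geq 1$} is a coset of $\pi^n\OK$ in $\OK$. An \emph{$m$-cycle at level $n$} is a periodic orbit $\sigma$, of length $m$, of the map induced by $\phi$ on $\OK/\pi^n\OK$. The union of its $m$ balls is a clopen invariant set, denoted by $\X_\sigma$. The \emph{multiplier} of a cycle $\sigma$ at level $1$ is $\prod_{x\in\sigma}\phi'(x)\in\K$. Cycles with multiplier $0$ are handled by the contraction principle, and all the others by the next theorem.

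\begin{thm}\label{thm-main}
Let $\phi\in\Tate$, and let $\sigma$ be a $k$-cycle at level $1$ whose multiplier is nonzero, of order $\ell$ in $\K^*$. Put
\[
N=k\ell p^{2e},\qquad \delta(x)=\phi^{\circ N}(x)-x,
\]
and let $x\in\X_\sigma$.
\begin{enumerate}
\item The point $x$ is periodic if and only if $\delta(x)=0$.
\item If $s=v(\delta(x))$ is finite, then the ball $x+\pi^s\OK$ lies on a cycle $\tau$ at level $s$ of length exactly $N$. The function $v(\delta)$ equals $s$ throughout $\X_\tau$, and $\X_\tau$ is of type $(N,e)$.
\end{enumerate}
\end{thm}

In particular, one can take $n=2e$ for every $B_i$ in Theorem A. The proof of Theorem~\ref{thm-main} uses only the chain rule and Taylor's formula to first order. It is the same for all $K$ and all $p$, including $p=2$.

Several ingredients are known. The language of growing and splitting cycles is due to desJardins and Zieve \cite{DZ}. The congruences \eqref{eq-near} and \eqref{eq-commute} below appear in \cite[Section 3]{DZ} and in \cite{FL14}, where they show that the behavior of a cycle does not depend on a base point. Lemma~\ref{lem-lte} is a dynamical form of the classical lemma on lifting the exponent, and its proof is a variant of the geometric sum in \cite[Section 4]{DZ}. That periods have the form $k\ell p^n$ with $n$ bounded goes back to Morton--Silverman, Pezda and Zieve; see \cite[Section 2.6]{Sil07}.

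Passing to an iterate close to the identity is the usual first step in the interpolation method of Bell \cite{Bell06} and Poonen \cite{Poo14}. For maps over $\Z_p$ that are coefficientwise close to the identity, Terskii \cite[Section 3]{Ter26} derives from $p$-adic flows the equality of Lemma~\ref{lem-lte}(ii). He also shows that, in one variable, an orbit closure is a ball whose radius is the displacement, a result he attributes to Mukhamedov. See \cite{MW26} for the growth of periods in several variables. Our function $\delta$ is an elementary substitute for the iterative logarithm of Lubin \cite{Lub94} and Rivera-Letelier \cite{RL03}, which also vanishes exactly at the periodic points. What we add is that the period at level $v(\delta(x))$ is always exactly $N$, and that this yields the whole of Theorem A. No result of the works just cited is used in the proofs.

Section~\ref{S-series} contains two lemmas on power series. Section~\ref{S-cycles} recalls the sets of type $(m,e)$ and describes their minimal subsets. Theorem~\ref{thm-main} and Theorem A are proved in Section~\ref{S-proof}, and Section~\ref{S-affine} illustrates them with affine maps.

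\section{Iterates of power series on $\OK$}\label{S-series}

The ring $\Tate$ is the $\pi$-adic completion of $\OK[x]$: modulo any power of $\pi$, its elements are polynomials. Hence it is stable under derivation and composition, and it inherits from polynomials the chain rule and Taylor's formula
\begin{equation}\label{eq-taylor}
h(x+z)\equiv h(x)+h'(x)z \pmod{z^2}\qquad (h\in\Tate,\ x,z\in\OK).
\end{equation}
In particular, the classes of $h(x)$ and $h'(x)$ modulo $\pi^n$ depend only on the class of $x$. The first lemma is the qualitative part of Strassmann's theorem.

\begin{lem}\label{lem-zeros}
A nonzero series $h\in\Tate$ has finitely many zeros in $\OK$.
\end{lem}

\begin{proof}
Let $a$ be a zero. The series $h(a+z)$ in $z$ is nonzero, so it equals $z^ru(z)$ for a convergent series $u$ with $u(0)\ne0$. Thus every zero is isolated. The set of zeros is compact, hence finite.
\end{proof}

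\begin{lem}\label{lem-lte}
Let $h\in\Tate$, $x\in\OK$ and $r\ge1$ satisfy
\begin{equation}\label{eq-hyp}
h(x)\equiv x,\qquad h'(x)\equiv1\pmod{\pi^r}.
\end{equation}
\begin{enumerate}
\item[(i)] For all $i\ge0$, we have $v(h^{\circ p^i}(x)-x)\ge v(h(x)-x)+i$.
\item[(ii)] If $r>e$, then $v(h^{\circ j}(x)-x)=v(h(x)-x)+v(j)$ for all $j\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
The points $x_i=h^{\circ i}(x)$ are all congruent to $x$ modulo $\pi^r$, so $h'(x_i)\equiv1\pmod{\pi^r}$. By the chain rule, every iterate of $h$ also satisfies \eqref{eq-hyp}. Formula \eqref{eq-taylor} at $x_i$, with $z=x_{i+1}-x_i\in\pi^r\OK$, gives
\[
x_{i+2}-x_{i+1}\in(1+\pi^r\OK)(x_{i+1}-x_i).
\]
So every difference $x_{i+1}-x_i$ lies in $(1+\pi^r\OK)(x_1-x_0)$. Adding the first $j$ of them, we get
\[
h^{\circ j}(x)-x\in(j+\pi^r\OK)\,(h(x)-x).
\]
The elements of $p+\pi^r\OK$ have positive valuation, which proves (i) for $i=1$. If $r>e$ and $j$ is prime, then $v(j)\le e<r$, so the elements of $j+\pi^r\OK$ have valuation $v(j)$. This proves (ii) for prime $j$. The general statements follow by applying these cases to iterates of $h$, one prime factor at a time.
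\end{proof}

\section{Cycles of the induced maps on $\OK/\pi^n\OK$}\label{S-cycles}

We recall the terminology of \cite{DZ,FL14}. Let $\sigma$ be an $m$-cycle at level $n$ such that $(\phi^{\circ m})'\equiv1\pmod\pi$ on $\X_\sigma$, and put $b(x)=(\phi^{\circ m}(x)-x)/\pi^n$. The cycle \emph{grows} if $b$ is a unit throughout $\X_\sigma$, and it \emph{splits} if $b\equiv0\pmod\pi$ throughout $\X_\sigma$. By \eqref{eq-taylor},
\[
\phi^{\circ m}(x+\pi^nz)\equiv x+\pi^n(z+b(x))\pmod{\pi^{n+1}}\qquad(x\in\X_\sigma,\ z\in\OK).
\]
Hence every ball of level $n+1$ in $\X_\sigma$ lies on a cycle, whose length is $pm$ if $\sigma$ grows and $m$ if $\sigma$ splits.

The set $\X_\sigma$ is of \emph{type $(m,e)$} if, for every $t\ge0$, the cycles at level $n+t$ inside $\X_\sigma$ grow when $e\mid t$ and split otherwise. In the words of \cite{FL14}, the cycle $\sigma$ grows, its lifts split $e-1$ times, their descendants grow, and so on forever.

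The following consequence of the definition is noted in \cite[Section 4]{FL14}.

\begin{lem}\label{lem-type}
Let $\X_\sigma$ be of type $(m,e)$. The closure of any orbit in $\X_\sigma$ is an infinite minimal set, on which $\phi$ is conjugate to the adding machine $z\mapsto z+1$ on $\varprojlim_j\Z/mp^j\Z$. If $K=\Qp$, this closure is $\X_\sigma$. Otherwise there are uncountably many such closures.
\end{lem}

\begin{proof}
Let $n$ be the level of $\sigma$, and let $Y$ be the orbit closure of $y\in\X_\sigma$. The image of $Y$ modulo $\pi^{n+ej}$ is a cycle of length $mp^j$, which we identify with $\Z/mp^j\Z$ through $\phi^{\circ i}(y)\mapsto i$. Since $Y$ is closed, it is the inverse limit of these images. This gives the conjugacy, and the adding machine is infinite and minimal.

The set $Y$ meets $mp^j$ of the $mp^{dj}$ balls of level $n+ej$ in $\X_\sigma$. If $d=1$, it follows that $Y=\X_\sigma$. If $d>1$, then $Y$ has Haar measure zero, so countably many such sets cannot cover $\X_\sigma$.
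\end{proof}

\section{Minimal decomposition}\label{S-proof}

If $\sigma$ is a $k$-cycle at level $1$ with multiplier $\lambda$, the chain rule gives
\begin{equation}\label{eq-mult}
(\phi^{\circ kj})'(y)\bmod\pi=\lambda^j\qquad(y\in\X_\sigma,\ j\ge1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\emph{Step 1: the periodic points.} Let $y\in\X_\sigma$. By \eqref{eq-mult}, the map $\phi^{\circ k\ell}$ satisfies \eqref{eq-hyp} at $y$ with $r=1$. By Lemma~\ref{lem-lte}(i), its iterate $h=\phi^{\circ k\ell p^e}$ fixes $y$ modulo $\pi^{e+1}$. Since $\phi^{\circ N}=h^{\circ p^e}$, we obtain
\[
\phi^{\circ N}(y)\equiv y,\qquad(\phi^{\circ N})'(y)\equiv h'(y)^{p^e}\equiv1\pmod{\pi^{e+1}}.
\]
The last congruence holds because $h'(y)\in1+\pi\OK$, and taking $p$th powers sends $1+\pi^r\OK$ into $1+\pi^{r+1}\OK$ for each $r\geq 1$. Thus $\delta$ and $\delta'$ vanish modulo $\pi^{e+1}$ on $\X_\sigma$, and Lemma~\ref{lem-lte}(ii) yields
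\begin{equation}\label{eq-key}
v(\phi^{\circ Nj}(y)-y)=v(\delta(y))+v(j)\qquad(y\in\X_\sigma,\ j\ge1).
\end{equation}
If $y$ has period $j$, the left side is infinite, so $\delta(y)=0$. The converse is clear, and (1) is proved.

\smallskip
\emph{Step 2: the cycle at level $s$.} Suppose that $s=v(\delta(x))$ is finite. Since $s\ge1$ and $\delta'(x)\equiv0\pmod\pi$, formula \eqref{eq-taylor} gives
\begin{equation}\label{eq-near}
\delta(y)\equiv\delta(x)\pmod{\pi^{s+1}}\qquad\text{for all } y\in x+\pi^s\OK.
\end{equation}
Since $\phi^{\circ i}$ commutes with $\phi^{\circ N}$, it also gives
\begin{equation}\label{eq-commute}
\delta(\phi^{\circ i}(x))=\phi^{\circ i}(x+\delta(x))-\phi^{\circ i}(x)\equiv(\phi^{\circ i})'(x)\,\delta(x)\pmod{\pi^{s+1}}.
\end{equation}

As $\phi^{\circ N}(x)\equiv x\pmod{\pi^s}$, the ball $x+\pi^s\OK$ lies on a cycle $\tau$ at level $s$. We have $\X_\tau\subset\X_\sigma$, and the length $m$ of $\tau$ satisfies $k\mid m\mid N$. The multiplier $\lambda$ of $\sigma$ is nonzero, so $\phi'$ is a unit on $\X_\sigma$. Hence $v(\delta)=s$ along the orbit of $x$, by \eqref{eq-commute}. Applying \eqref{eq-near} at each point of this orbit, we find that $v(\delta)=s$ on all of $\X_\tau$.

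Now compare \eqref{eq-near} for $y=\phi^{\circ m}(x)$ with \eqref{eq-commute} for $i=m$. After division by $\delta(x)$, we get
\[
(\phi^{\circ m})'(x)\equiv1\pmod\pi .
\]
By \eqref{eq-mult}, this means $\lambda^{m/k}=1$. So $k\ell\mid m$, and $N=mp^i$ for some $i\geq 0$. Moreover, Lemma~\ref{lem-lte}(i) applies to $\phi^{\circ m}$ at $x$, and shows that
\[
s=v(\phi^{\circ N}(x)-x)\ge v(\phi^{\circ m}(x)-x)+i\ge s+i .
\]
Therefore $i=0$ and $m=N$.

\smallskip
\emph{Step 3: the type.} Let $y\in\X_\tau$ and $t\ge0$. Since $\tau$ has length $N$, every return time of $y$ to the ball $y+\pi^{s+t}\OK$ is a multiple of $N$. By \eqref{eq-key}, the multiple $Nj$ is a return time exactly when $v(j)\ge t$. So this ball lies on a cycle of length $M=Np^{\lceil t/e\rceil}$. By \eqref{eq-mult} and \eqref{eq-key},
\[
(\phi^{\circ M})'(y)\equiv1\pmod\pi,\qquad v(\phi^{\circ M}(y)-y)=s+e\lceil t/e\rceil .
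\]
The last number equals $s+t$ if $e\mid t$, and exceeds $s+t$ otherwise. Thus the cycles at level $s+t$ inside $\X_\tau$ grow in the first case and split in the second. This says that $\X_\tau$ is of type $(N,e)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
There are finitely many cycles $\sigma$ at level $1$, each of length $k\le p^f$. Every orbit enters one of the disjoint invariant sets $\X_\sigma$, and every periodic orbit is contained in one of them.

Suppose that $\sigma$ has multiplier $0$, and let $D$ be one of its balls. Then $\phi^{\circ k}(D)\subset D$. By \eqref{eq-taylor} and \eqref{eq-mult},
\[
v(\phi^{\circ k}(x)-\phi^{\circ k}(y))\ge v(x-y)+1\qquad(x,y\in D).
\]
So $\phi^{\circ k}$ has a fixed point attracting all of $D$. Every orbit in $\X_\sigma$ visits $D$. Hence $\X_\sigma$ contains exactly one periodic orbit, and lies in its basin.

Suppose that $\sigma$ has nonzero multiplier, of order $\ell\mid p^f-1$. The series $\delta$ is nonzero because $\phi^{\circ N}$ is not the identity. By Theorem~\ref{thm-main}(1) and Lemma~\ref{lem-zeros}, the set $\X_\sigma$ contains finitely many periodic points. By Theorem~\ref{thm-main}(2), the rest of $\X_\sigma$ is the union of the sets $\X_\tau$, each of type $(k\ell p^{2e},e)$. If two of these sets share a point $y$, then both cycles have level $v(\delta(y))$, and so they coincide. There are at most countably many of them, since each level has finitely many cycles.

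Let the $B_i$ be all the sets $\X_\tau$ obtained in this way, and let $B$ be their union. Let $A$ be the set of periodic points, and put $C=\OK\setminus(A\cup B)$. We have shown that $A$ is finite, that $A$ and the $B_i$ are pairwise disjoint, and that every point of $\OK$ is in the basin of a periodic orbit or of some $B_i$.

A minimal set that meets the basin of a compact invariant set $E$ must meet $E$, by compactness, and is then contained in $E$. So every infinite minimal set lies in some $B_i$. By Lemma~\ref{lem-type}, any set of type $(m,e)$ is a union of infinite minimal sets, and therefore lies in $B$. This completes the proof of (1)--(3). Finally, if there is an infinite minimal set, then there is at least one $B_i$. When $K\ne\Qp$, it contains uncountably many minimal sets by Lemma~\ref{lem-type}.
\end{proof}

\begin{rem}\label{rem-B}
Each $\X_\sigma$ is infinite, while $A$ is finite. So, under the hypothesis of Theorem A, the proof shows that three conditions are equivalent: $\phi$ has an infinite minimal set; $B\ne\emptyset$; some cycle at level $1$ has nonzero multiplier.
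\end{rem}

\begin{rem}
The set $B$ is canonical, but its partition into the $B_i$ is not. Indeed, going down $e$ levels divides a set of type $(m,e)$ into $p^{d-1}$ sets of type $(pm,e)$. The proof exploits this freedom. The exponent $2e$ is large enough to skip the levels at which cycles behave irregularly, and we have not tried to minimize it.
\end{rem}

\section{Affine polynomials}\label{S-affine}

Affine systems are treated completely in \cite[Section 6]{FL14}. We only show what Theorem~\ref{thm-main} gives in the main case $\phi(x)=\alpha x$, where $\alpha$ is a unit and not a root of unity.

Let $r$ be the order of $\alpha$ in $\K^*$. At level $1$, the cycle $\{0\}$ has $(k,\ell)=(1,r)$, and every other residue lies on a cycle with $(k,\ell)=(r,1)$. In both cases
\[
N=rp^{2e},\qquad\delta(x)=(\alpha^N-1)x .
\]
Thus $A=\{0\}$ and $C=\emptyset$. Put $c=v(\alpha^N-1)$. The set $B_i$ containing a point $x\ne0$ is
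\[
\bigsqcup_{j=0}^{N-1}\alpha^jx\,(1+\pi^c\OK).
\]
Consequently, each sphere centered at $0$ is the union of $(p^f-1)p^{f(c-1)}/N$ sets of type $(N,e)$.

\end{document}
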